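\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\qed}{\nolinebreak\hfill$\Box$\par\bigskip}

\begin{document}
\begin{center}
{\Large\bf Reconstruction of $(\alpha,\beta)$-superprocesses\\[3mm]
from their supports}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small
\begin{quotation}\noindent
{\bf Abstract:} An $(\alpha,\beta)$-superprocess $\xi$ in $\RR^d$ is determined by the
path of its closed supports iff either $\alpha=2$ and $d\geq 2/\beta$, or $\alpha<2$
and $\beta=1$. In the second case the support at a fixed time is a.s.\ $\RR^d$ or
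empty. Nevertheless, when $d\geq\alpha$, the entire process can be recovered by watching
the support inside an arbitrarily small ball. When $d>\alpha$ there is also a Lebesgue
approximation: $\xi_t$ is the limit of normalized Lebesgue measure on the set of points
that remain within distance $\eps$ of the support throughout $[t-\eps^\alpha,t]$.
\end{quotation}}

{\footnotesize
\begin{description}
\item{\em MSC2020 subject classifications:} 60J68, 60G57, 60G52
\item{\em Key words and phrases:} Stable superprocess, instantaneous propagation,
exceptional time, arcsine law, persistent neighborhood, Lebesgue approximation,
unique continuation.
\end{description}}

\section{\large\bf Introduction}

Fix $\alpha\in(0,2]$ and $\beta\in(0,1]$, and put $L=-\half(-\Delta)^{\alpha/2}$. The
{\em $(\alpha,\beta)$-process} in $\RR^d$ is the weakly rcll strong Markov process
$\xi=(\xi_t)$, with values in the finite measures, such that
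$E_\mu e^{-\xi_tf}=e^{-\mu U_tf}$ for bounded $f\geq0$, where $v_t=U_tf$ solves
$\dot v=Lv-v^{1+\beta}$ with $v_0=f$. We refer to \cite{D93,P02} for its basic theory.
Let $S_t$ be the closed support of $\xi_t$. We say that $\xi$ is {\em determined by its
support} under $P_\mu$ if the map $(\xi_t)_{t\geq0}\mapsto(S_t)_{t\geq0}$ is injective on
a Borel set of paths of probability 1.

For Brownian spatial motion, the recovery of $\xi_t$ from $S_t$ has been studied by two
methods. When $\beta=1$, the measure $\xi_t$ is an exact Hausdorff measure on $S_t$, as
shown by Dawson and Perkins \cite{DP91} for $d\geq3$ and by Le Gall and Perkins
\cite{LP95} for $d=2$. It is also a limit of normalized Lebesgue measure on the
$\eps$-neighborhoods of $S_t$, by results of Tribe \cite{T94} for $d\geq3$ and Kallenberg
\cite{K08} for $d=2$. He \cite{H12} obtained such a Lebesgue approximation for $\beta<1$
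and $d>2/\beta$. When $\alpha<2$ both methods break down, since for each $t>0$ the set
$S_t$ is a.s.\ $\RR^d$ or empty \cite{P90,EP91,LZ08}. Accordingly, \cite{H12} views the
recovery of mass from the support as a property of the spatial motion.

For the support as a process, the answer turns out to be different. Our main result is
the classification in Theorem \ref{6.main}: for any finite $\mu\neq0$, the process $\xi$
is determined by its support iff
\[
\alpha=2\ \mbox{ and }\ d\geq2/\beta,\qquad\mbox{or}\qquad\alpha<2\ \mbox{ and }\ \beta=1.
\]
Most of the paper concerns the second case, where much more is true. Theorem
\ref{5.window} shows that the sets $S_t\cap O$, for a single open set $O\neq\emptyset$
and $t$ in an open interval, determine $\xi_t$ on {\em all} of $\RR^d$ during that
interval. Here $O$ is arbitrary when $d\geq\alpha$, and is taken to be unbounded when
$d=1<\alpha$. The convex hulls of the supports determine $\xi$ as well (Corollary
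\ref{5.hull}). On the line, the whole process is thus a function of the right endpoints
$\sup S_t$, although these equal $\infty$ at almost every time before extinction. In
Theorem \ref{4.lebesgue} we extend the Lebesgue approximation to discontinuous spatial
motion. If $\hat\xi^\eps_t$ denotes Lebesgue measure on the intersection of the
$\eps$-neighborhoods of $S_s$ over $s\in[t-\eps^\alpha,t]$, then for $d>\alpha$
\[
\eps^{\alpha-d}\,\hat\xi_t^\eps f\to c_{\alpha,d}\,\xi_tf\ \mbox{ in }L^1
\]
for all bounded continuous $f$, where $0<c_{\alpha,d}<\infty$. We do not know whether
this convergence also holds a.s.

The information is carried by the exceptional times at which an open set is vacant. Such
times were found near extinction by Tribe \cite{T92}, under restrictions on the motion.
Hong and Mytnik proved that the times of compact support are dense and have Hausdorff
dimension 1, first for $\alpha<2/3$ \cite{HM25} and recently for all $\alpha<2$
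\cite{HM26}. These papers are the closest earlier work. Section 2 uses their
decomposition into a killed process and a Feller diffusion with immigration, along with
the two-point estimate and the maximal function argument of \cite{HM26}. To recover mass
we need quantitative statements beyond the existence of vacancy times, and we prove two
in Section 3. The probability that a set stays occupied is bounded {\em linearly} by the
mean influx of mass, and the vacancy times obey an asymptotic arcsine law whose parameter
is the exact rate of influx.

In Section 4, the linear bound and a superadditivity argument lead to the Lebesgue
approximation. In Section 5, the arcsine law lets us observe a Riesz potential of $\xi_t$
inside a vacant ball, and this potential identifies $\xi_t$ by a uniqueness theorem of
M.~Riesz. The weak convergence argument used there also handles $\alpha=2$ and
$d\geq2/\beta$, including the critical dimension not covered by \cite{H12}. Section 6
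contains the negative results and completes the classification.

Our notation follows \cite{K08,H12}. Thus $\mu f=\int f\,d\mu$, $\|\mu\|$ is the total
mass, $B_x^r$ is an open ball, and $\lambda^d$ is Lebesgue measure. The relation
$\lesssim$ hides a constant depending only on $\alpha$, $\beta$, and $d$. All initial
measures are finite. The motion $X$ with generator $L$ has laws $\Pi_x$, densities $p_t$,
and, if $\alpha<2$, L\'evy density $j(x)=c|x|^{-d-\alpha}$. The canonical measures of
$\xi$ are denoted by $N_x$, and we put $\Pi_\mu=\int\mu(dx)\Pi_x$ and
$N_\mu=\int\mu(dx)N_x$. Under $P_\mu$, the process $(\xi_t)_{t>0}$ is the sum of a
Poisson process of clusters with intensity $N_\mu$, and under $N_x$ it is Markov with the
same transitions. The filtration $(\FF_t)$ of $\xi$ is augmented and right-continuous.
Recall that $\xi$ is continuous when $\beta=1$, that in general $\xi_{t-}\leq\xi_t$ with
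a.s.\ equality at fixed times, and that the extinction time $\zeta$ satisfies
$P_\mu\{\zeta\leq t\}=\exp(-\|\mu\|(\beta t)^{-1/\beta})$.

\section{\large\bf Killed superprocesses and Feller diffusions}

In Sections 2--4 we assume that $\alpha<2$ and $\beta=1$. For locally integrable
$\theta\geq0$, a {\em Feller diffusion with immigration rate} $\theta$ is a nonnegative
solution of $dY=\theta_t\,dt+\sqrt{2Y}\,dB$. With $u_\lambda(r)=(r+1/\lambda)^{-1}$, it
satisfies
\begin{equation}\label{laplace}
E[e^{-\lambda Y_t}\,|\,Y_s]=\exp\Big(-Y_s\,u_\lambda(t-s)
-\int_s^t\theta_r\,u_\lambda(t-r)\,dr\Big),\quad s\leq t.
\end{equation}
Adding independent such processes adds their initial values and their rates. We write
$Y^\theta$ for the solution starting at 0.

By a {\em test set} we mean an open ball or, when $d=1$, an open half-line. For a test
set $G$, define
\[
\tau_G=\inf\{t\geq0:X_t\in\bar G\},\qquad
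\kappa_G(x)=\int_Gj(y-x)\,dy,\quad x\notin\bar G.
\]
The following decomposition is a version of Proposition 2.2 in \cite{HM26}.

\begin{lemma}\label{2.decomp}
For any test set $G$ and initial measure $\mu$, we can realize $\xi$ together with
processes $V$ and $Y$ such that
\begin{itemize}
\item[{\em(i)}] $V$ is the superprocess over $X$ killed at $\tau_G$, starting from the
restriction of $\mu$ to $\bar G^c$,
\item[{\em(ii)}] given $V$, the process $Y$ is a Feller diffusion starting at
$\mu\bar G$ with immigration rate $\theta_s=V_s\kappa_G$, and
$E\int_0^t\theta_s\,ds=\Pi_\mu\{0<\tau_G\leq t\}$,
\item[{\em(iii)}] a.s.\ $\xi_tG\leq Y_t$ for all $t\geq0$.
\end{itemize}
\end{lemma}

{\em Proof:} Write $\tau=\tau_G$. From $x\notin\bar G$, the entrance distribution of $X$
into $\bar G$ does not charge $\partial G$ (see \cite{BGR61} for balls and Chapter VIII
of \cite{B96} for half-lines). Thus $X$ enters by a jump, and the compensation formula
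gives for bounded $w\geq0$
\begin{equation}\label{levy}
\Pi_x[w(\tau);\tau<\infty]=\Pi_x\int_0^\tau w(r)\,\kappa_G(X_r)\,dr.
\end{equation}
This yields the formula for the mean in (ii).

Consider the superprocess over the marked motion $(X_t,1\{\tau\leq t\})$. Let $V$ be its
unmarked part and $Y$ the total mass of its marked part. Erasing the marks gives a
version of $\xi$, and $\xi_tG\leq Y_t$ a.s.\ for each $t$. Take finitely many times
$t_k$, bounded functions $f_k\geq0$, and constants $\lambda_k\geq0$. At marked points,
the log-Laplace function of $\sum_k(V_{t_k}f_k+\lambda_kY_{t_k})$ is the solution $w(s)$
of $w(s)+\int_s^\infty w^2=\sum_{t_k\geq s}\lambda_k$. At unmarked points it is
therefore the unique bounded solution of
\[
u(s,x)+\Pi_{s,x}\int_s^\tau u(r,X_r)^2dr
=\Pi_{s,x}\sum_{s\leq t_k<\tau}f_k(X_{t_k})+\Pi_{s,x}[w(\tau);\tau<\infty],
\]
where under $\Pi_{s,x}$ the motion starts from $x$ at time $s$. By (\ref{levy}) and
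monotone approximation of $\kappa_G$, this is also the log-Laplace equation for
$\sum_kV_{t_k}f_k+\int w\theta$. Hence
\[
E\big[e^{-\sum_k\lambda_kY_{t_k}}\,\big|\,V\big]
=\exp\Big(-w(0)\,\mu\bar G-\int w(r)\,\theta_r\,dr\Big),
\]
which proves (ii). In particular $Y$ has a continuous version, and (iii) follows by the
continuity of $\xi$.
\qed

Next we give a second moment bound for the zeros of $Y^\theta$, in the spirit of
Proposition 3.2 in \cite{HM26}. Put
\[
\Lambda(s,t)=\Lambda(t,s)=\int_0^s\frac{\theta_r\,dr}{t-r},\quad s\leq t.
\]

\begin{lemma}\label{2.energy}
For any probability measure $m$ on $[0,1]$,
\[
P\{Y^\theta\mbox{ has a zero in }\supp m\}
\geq\Big(\iint e^{\Lambda(s,t)}\,m(ds)\,m(dt)\Big)^{-1}.
\]
\end{lemma}

{\em Proof:} Let $A$ be the event on the left and $I$ the double integral, which we may
take to be finite. Put $Y=Y^\theta$, $a_\lambda(t)=Ee^{-\lambda Y_t}$, and
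$M_\lambda=\int a_\lambda(t)^{-1}e^{-\lambda Y_t}m(dt)$. By (\ref{laplace}), for
$s\leq t$,
\[
Ee^{-\lambda(Y_s+Y_t)}\leq a_\lambda(s)\exp\Big(-\int_s^t\theta_ru_\lambda(t-r)\,dr\Big)
\leq a_\lambda(s)\,a_\lambda(t)\,e^{\Lambda(s,t)}.
\]
So $EM_\lambda=1$ and $EM_\lambda^2\leq I$. As $\lambda\to\infty$,
\[
-\lambda^{-1}\log a_\lambda(t)=\int_0^t\frac{\theta_r\,dr}{1+\lambda(t-r)}\to0
\]
uniformly on $[0,1]$. On $A^c$ the process $Y$ has a positive minimum on $\supp m$, and
so $M_\lambda\to0$ there. By uniform integrability,
$1=\lim_\lambda E[M_\lambda;A]\leq(I\,PA)^{1/2}$.
\qed

As in \cite{HM26}, we control $\Lambda$ by the maximal function
$\theta^*(s)=\sup_{0<h\leq s}h^{-1}\int_{s-h}^s\theta$. Write $\|\cdot\|_1$ for the norm
in $L^1[0,1]$. Since $(t-r)^{-1}$ is increasing in $r\in[0,s]$, it is a mixture of
indicators of intervals ending at $s$. Together with the one-sided maximal inequality,
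this gives for $s<t\leq1$ and $b>0$
\begin{equation}\label{maximal}
e^{\Lambda(s,t)}\leq(t-s)^{-\theta^*(s)},\qquad
\lambda^1\{r\leq1:\theta^*(r)>b\}\leq\|\theta\|_1/b.
\end{equation}

Let $Q(\theta)$ be the probability that $Y^\theta$ has a zero in $[\half,1]$. By
additivity, $Q$ is nonincreasing. For a constant rate $a$ we write $q(a)$ instead. Then
$2Y^a$ is a squared Bessel process of dimension $2a$, so that $q(0)=1$ and $q(a)=0$ for
$a\geq1$. For $0<a<1$, the zero set of $Y^a$ is the closed range of a $(1-a)$-stable
subordinator \cite{MO69}, and the generalized arcsine law (Section III.3 of \cite{B96})
gives
\[
q(a)=\frac{\sin\pi a}{\pi}\int_{1/2}^1\Big(\frac{1-s}{s}\Big)^a\frac{ds}{1-s}.
\]
The same expression with the integral over $(0,\half)$ equals $1-q(a)$. Taking the ratio
of the two, we see that $q$ is strictly decreasing on $[0,1]$.

\begin{lemma}\label{2.zeros}
For integrable rates $\theta,\theta^n\geq0$ and constants $a\geq0$,
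\begin{itemize}
\item[{\em(i)}] $1-Q(\theta)\lesssim\|\theta\|_1$,
\item[{\em(ii)}] $\|(\theta^n-a)^+\|_1\to0$ implies $\liminf_nQ(\theta^n)\geq q(a)$.
\end{itemize}
\end{lemma}

{\em Proof:} (i) We may assume that $\|\theta\|_1\leq1/8$. Then
$H=\{s\in[\half,1]:\theta^*(s)\leq\half\}$ has measure at least $1/4$. Apply Lemma
\ref{2.energy} to the uniform distribution on $H$. Using
$e^\Lambda-1\leq\Lambda e^\Lambda$ and (\ref{maximal}), we get
\[
1-Q(\theta)\leq16\iint_{H^2}(e^\Lambda-1)
\leq32\int_0^1\theta_r\,dr\int_r^1\frac{dt}{t-r}\int_r^t\frac{ds}{\sqrt{t-s}}
\leq128\,\|\theta\|_1.
\]

(ii) By (i) we may take $0<a<1$. Let $\ell$ be the occupation measure of the subordinator
associated with $Y^a$, restricted to $[\half,1]$. It is supported by the zeros of $Y^a$,
and $P\{\ell\neq0\}=q(a)$, since $\half$ and 1 are a.s.\ not zeros. The potential density
of the subordinator is proportional to $t^{-a}$, and so
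\[
E\ell(dt)\leq C_a\,dt,\qquad E\,\ell(ds)\ell(dt)\leq C_a|t-s|^{-a}ds\,dt.
\]
In particular, $\iint|t-s|^{-b}\ell(ds)\ell(dt)$ is a.s.\ finite for $b<1-a$, and it
tends to $\|\ell\|^2$ as $b\to0$.

Put $e_n=(\theta^n-a)^+$, choose $b_n\to0$ with $\|e_n\|_1/b_n\to0$, and let $\ell_n$ be
the restriction of $\ell$ to $\{e_n^*\leq b_n\}$. Then $E\|\ell-\ell_n\|\to0$ by
(\ref{maximal}). Take $Y^{e_n}$ independent of $Y^a$ and $\ell$. By Lemma \ref{2.energy}
and (\ref{maximal}), on $\{\ell\neq0\}$ the conditional probability that $Y^{e_n}$ has a
zero in $\supp\ell$ is at least
\[
\|\ell_n\|^2\Big/\iint|t-s|^{-b_n}\ell(ds)\,\ell(dt),
\]
which tends to 1 in probability. Any such zero is a zero of $Y^a+Y^{e_n}$. Hence
$Q(\theta^n)\geq Q(a+e_n)\geq q(a)-o(1)$.
\qed

\section{\large\bf Persistent hitting and vacancy asymptotics}

The probability of hitting a small ball at a fixed time is just the survival
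probability, and so it is of no use here. Its role is taken over by the probability of
hitting the ball at every moment of a time interval.

\begin{lemma}\label{3.hit}
For any test set $G$, any $\mu$, and all $r\geq0$ and $h>0$,
\begin{multline*}
P_\mu\{\xi_sG>0\mbox{ for all }s\in[r+h/2,r+h]\}\\
\lesssim h^{-1}\,\Pi_\mu\{X_s\in\bar G\mbox{ for some }s\in[r,r+h]\}.
\end{multline*}
\end{lemma}

{\em Proof:} By the Markov property and the first moment formula, we may take $r=0$.
Given $V$, the process $Y$ in Lemma \ref{2.decomp} is distributed as the sum of
$Y^\theta$ and an independent Feller diffusion without immigration starting at
$\mu\bar G$. The latter survives to time $h/2$ with probability at most $2\mu\bar G/h$.
The process $h^{-1}Y^\theta_{ht}$ has immigration rate $\theta_{ht}$. By Lemma
\ref{2.zeros}(i), the probability in question is therefore
\[
\lesssim h^{-1}\mu\bar G+h^{-1}E\int_0^h\theta_s\,ds=h^{-1}\,\Pi_\mu\{\tau_G\leq h\}.
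\]
\qed

When $G$ is initially empty, we can identify the limiting vacancy probability.

\begin{theorem}\label{3.arcsine}
Let $G$ be a test set with $\bar G\cap\supp\mu=\emptyset$. Then as $h\to0$,
\[
P_\mu\{\xi_sG=0\mbox{ for some }s\in[h/2,h]\}\to q(\mu\kappa_G).
\]
\end{theorem}

{\em Proof:} Write $\pi_h$ for the probability on the left. Note that $G$ and $\supp\mu$
are at positive distance, so that $a=\mu\kappa_G<\infty$, and that $\mu Lf=\mu(j*f)$ for
any $f\in C_b^\infty$ vanishing near $\supp\mu$.

If such an $f$ satisfies $f\geq1_{\bar G}$, then Dynkin's formula gives
\[
\Pi_\mu\{\tau_G\leq h\}\leq\Pi_\mu\int_0^{\tau_G\wedge h}Lf(X_s)\,ds=h\,\mu(j*f)+o(h).
\]
Letting $f\downarrow1_{\bar G}$, we get $\limsup_hE\int_0^1\theta_{hs}\,ds\leq a$, with
$\theta$ as in Lemma \ref{2.decomp}. On the other hand, $V_sg\to\mu g$ in probability as
$s\to0$, for every continuous $g$ with compact support in $\bar G^c$. Approximating
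$\kappa_G$ from below by such functions gives $E(a-\theta_s)^+\to0$. The two relations
together imply $E\int_0^1(\theta_{hs}-a)^+ds\to0$. Hence, by Lemmas \ref{2.decomp} and
\ref{2.zeros}(ii),
\[
\liminf_{h\to0}\pi_h\geq\liminf_{h\to0}EQ(\theta_{h\,\cdot})\geq q(a).
\]

For the reverse inequality, let $f\in C_c^\infty(G)$ with $0\leq f\leq1$, and put
$Z_t=h^{-1}\xi_{ht}f$. By the martingale problem for $\xi$,
\[
Z_t=\int_0^t\xi_{hs}Lf\,ds+M_t,\qquad[M]_t=2\int_0^tZ_s\,ds-R_t,
\]
where $M$ is a continuous martingale and $R_t=2h^{-1}\int_0^t\xi_{hs}(f-f^2)\,ds$ is
nondecreasing. As $h\to0$, we have $\xi_{hs}Lf\to\mu(j*f)$ a.s., locally uniformly in
$s$, and $ER_t\to t^2\mu(j*(f-f^2))$. As $f\uparrow1_G$, these limits tend to $a$ and 0.
By a diagonal argument, we may let $f$ depend on $h$ in such a way that the drift of $Z$
tends to $at$ and $R$ tends to 0, locally uniformly in probability. The martingale
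problem for $Y^a$ is well posed, so $Z$ then converges in distribution to $Y^a$ in the
space of continuous paths (Theorem 7.4.1 of \cite{EK86}). The set of paths with a zero in
$[\half,1]$ is closed, and $\xi_{ht}G=0$ implies $Z_t=0$. Thus
$\limsup_h\pi_h\leq q(a)$.
\qed

\section{\large\bf Persistent neighborhoods and Lebesgue approximation}

In this section we also assume that $d>\alpha$. For $t\geq2\eps^\alpha$, define the
{\em persistent $\eps$-neighborhood}
\[
\hat S_t^\eps=\{x\in\RR^d:\ \xi_sB_x^\eps>0\mbox{ for all }s\in[t-\eps^\alpha,t]\},
\]
and let $\hat\xi_t^\eps$ be the restriction of $\lambda^d$ to this open set. Note that
$\hat S^\eps_t$ depends only on the supports and is increasing in $\xi$.

\begin{lemma}\label{4.bound}
For any $\mu$, $x\in\RR^d$, and $t\geq2\eps^\alpha$,
\[
P_\mu\{x\in\hat S_t^\eps\}\vee N_\mu\{x\in\hat S_t^\eps\}
\lesssim\eps^{d-\alpha}(\mu*p_t)(x).
\]
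\end{lemma}

{\em Proof:} If $X$ visits $\bar B_x^\eps$ during $[t-2\eps^\alpha,t]$, then
$X_t\in B_x^{2\eps}$ with conditional probability at least $\Pi_0\{|X_2|<1\}$, by the
strong Markov property and scaling. So Lemma \ref{3.hit} with $h=2\eps^\alpha$ gives
\[
P_\mu\{x\in\hat S_t^\eps\}\lesssim\eps^{-\alpha}\,\Pi_\mu\{X_t\in B_x^{2\eps}\}
\lesssim\eps^{d-\alpha}(\mu*p_t)(x),
\]
where the last step uses the standard estimate
$p_t(x)\asymp t^{-d/\alpha}\wedge t|x|^{-d-\alpha}$. By monotonicity,
$1-\exp(-bN_\mu\{x\in\hat S_t^\eps\})\leq P_{b\mu}\{x\in\hat S_t^\eps\}$ for $b>0$. Now
divide by $b$ and let $b\to0$.
\qed

Put $g_h^\eps(x)=\eps^{\alpha-d}N_0\{x\in\hat S_h^\eps\}$ and $c(K)=\lambda^dg_K^1$ for
$K\geq2$. Dividing space by $\eps$, and both time and mass by $\eps^\alpha$, transforms
$N_0$ into $\eps^{-\alpha}N_0$. Together with Lemma \ref{4.bound}, this gives
\begin{equation}\label{g}
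g_h^\eps\lesssim p_h,\qquad\lambda^dg_h^\eps=c(h\eps^{-\alpha})\lesssim1.
\end{equation}

Let $h=K\eps^\alpha<t$ with $K\geq2$, and decompose the process after time $t-h$ into its
clusters $\eta^i$. Let $k(x)$ be the number of clusters with
$x\in\hat S_h^\eps(\eta^i)$. Given $\FF_{t-h}$, the variable $k(x)$ is Poisson with mean
$\eps^{d-\alpha}(\xi_{t-h}*g_h^\eps)(x)$, and
\begin{equation}\label{super}
1\{x\in\hat S_t^\eps\}\geq1\{k(x)\geq1\}\geq k(x)-k(x)(k(x)-1).
\end{equation}
In contrast to the Brownian case, the first inequality may be strict, because several
clusters can take turns occupying $B_x^\eps$. By (\ref{g}) and the second moment formula
for $\xi$,
\begin{align}
\eps^{\alpha-d}E_\mu\,\lambda^d(k(k-1))
&\lesssim\eps^{d-\alpha}E_\mu\,\lambda^d(\xi_{t-h}*p_h)^2\nonumber\\
&=\eps^{d-\alpha}\Big(2\|\mu\|\int_h^tp_{2s}(0)\,ds+\lambda^d(\mu*p_t)^2\Big)\nonumber\\
&\lesssim\|\mu\|K^{1-d/\alpha}+\eps^{d-\alpha}\|\mu\|^2t^{-d/\alpha}.\label{overlap}
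\end{align}
The same bound holds under $N_\mu$ without the last term.

\begin{lemma}\label{4.constant}
As $K\to\infty$, $c(K)$ converges to a constant $c_{\alpha,d}\in(0,\infty)$.
\end{lemma}

{\em Proof:} Take $\eps=1$. Since $N_0\|\xi_s\|=1$, we have $N_0\lambda^dk=c(K)$. By
(\ref{super}) and (\ref{overlap}),
\[
c(t)\geq c(K)-CK^{1-d/\alpha},\quad t>K.
\]
Hence $\liminf c\geq\limsup c$, and the limit is finite by (\ref{g}). Cauchy's inequality
also gives
\[
c(K)^2\leq N_0\lambda^d\{k\geq1\}\;N_0\lambda^dk^2\leq c(t)\,(c(K)+C),\quad t>K.
\]
So it is enough to show that $c(3)>0$. If $\nu B_x^{1/2}>0$, then under $P_\nu$ the part
of $\xi$ that has never left $B_x^{1/2}$ has positive mean mass at time 2. With positive
probability it is then nonzero throughout $[0,2]$, in which case $x\in\hat S_2^1$. Now
use the Markov property under $N_0$ at time 1.
\qed

\begin{lemma}\label{4.lower}
For any $\mu$, $t>0$, and bounded continuous $f\geq0$, we have as $\eps\to0$
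\[
E_\mu\big(c_{\alpha,d}\,\xi_tf-\eps^{\alpha-d}\hat\xi_t^\eps f\big)^+\to0.
\]
\end{lemma}

{\em Proof:} We may assume that $f\leq1$. Fix $K$, and put
$\Sigma=\eps^{\alpha-d}\lambda^d(kf)$. Then
\[
E_\mu[\Sigma\,|\,\FF_{t-h}]=\int(\xi_{t-h}*g_h^\eps)(x)f(x)\,dx\to c(K)\,\xi_tf
\]
a.s.\ as $\eps\to0$, by (\ref{g}) and the continuity of $\xi$. The convergence also holds
in $L^1$, since $\sup_{s\leq t}\|\xi_s\|$ is integrable.

The cluster $\eta^i$ contributes at most $\eps^\alpha W_i$ to $\Sigma$, where
$W_i=\eps^{-d}\lambda^d\hat S_h^\eps(\eta^i)$. Given $\FF_{t-h}$, the positive $W_i$ form
a Poisson process with intensity $\eps^{-\alpha}\|\xi_{t-h}\|\rho$, where $\rho$ is the
law of $\lambda^d\hat S_K^1$ under $N_0$. Here $\rho$ does not depend on $\eps$, and
$\int w\,\rho(dw)=c(K)$. Using the conditional variance for the clusters with
$W_i\leq R$ and the mean for the others, we obtain
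\[
E_\mu\big|\Sigma-E_\mu[\Sigma\,|\,\FF_{t-h}]\big|
\leq\big(\eps^\alpha R\,c(K)\|\mu\|\big)^{1/2}+2\|\mu\|\int_{w>R}w\,\rho(dw).
\]
Letting $\eps\to0$ and then $R\to\infty$, we see that $\Sigma\to c(K)\xi_tf$ in $L^1$. By
(\ref{super}) and (\ref{overlap}),
\[
\limsup_{\eps\to0}E_\mu\big(c(K)\,\xi_tf-\eps^{\alpha-d}\hat\xi_t^\eps f\big)^+
\lesssim\|\mu\|K^{1-d/\alpha}.
\]
The assertion follows as $K\to\infty$.
\qed

For the upper bound we must show that clusters taking turns contribute nothing in the
limit. No direct estimate is needed. Any such contribution would make $c(K)$ keep
growing, and this is ruled out by Lemma \ref{4.constant}.

\begin{theorem}\label{4.lebesgue}
Let $\xi$ be an $(\alpha,1)$-process in $\RR^d$ with $\alpha<2$ and $d>\alpha$. Then for
any $\mu$, $t>0$, and bounded continuous $f$, we have as $\eps\to0$
\[
\eps^{\alpha-d}\,\hat\xi_t^\eps f\to c_{\alpha,d}\,\xi_tf\ \mbox{ in }L^1(P_\mu).
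\]
\end{theorem}

{\em Proof:} Assume that $\mu\neq0$. Write $c=c_{\alpha,d}$ and $s=t/2$, and define
$D_\eps(\nu)=\eps^{\alpha-d}E_\nu\|\hat\xi_s^\eps\|-c\|\nu\|$. By Lemmas \ref{4.bound}
and \ref{4.lower}, we have $|D_\eps(\nu)|\lesssim\|\nu\|$ and $D_\eps(\nu)^-\to0$ for
every $\nu$. Hence $N_0D_\eps(\xi_{2s})^-\to0$ by dominated convergence. The Markov
property, (\ref{g}), and Lemma \ref{4.constant} also give
\[
N_0D_\eps(\xi_{2s})=c(3s\eps^{-\alpha})-c\to0.
\]
Thus $N_0|D_\eps(\xi_{2s})|\to0$.

Since $p_r>0$ everywhere for all $r>0$, the laws $P_\nu\{\xi_s\in\cdot\}$ with
$\nu\neq0$ are mutually absolutely continuous, by the theorem of Evans and Perkins
\cite{EP91} (see also Section III.2 of \cite{P02}). By the Markov property under $N_0$,
it follows that $P_\mu\{\xi_s\in\cdot\}\ll N_0\{\xi_{2s}\in\cdot\}$ on the set of nonzero
measures. So $D_\eps(\xi_s)\to0$ in $P_\mu$-probability, and dominated convergence yields
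\[
\eps^{\alpha-d}E_\mu\|\hat\xi_t^\eps\|-c\|\mu\|=E_\mu D_\eps(\xi_s)\to0.
\]
Finally, put $\Delta f=\eps^{\alpha-d}\hat\xi_t^\eps f-c\,\xi_tf$. For $0\leq f\leq1$,
\[
E_\mu|\Delta f|\leq E_\mu\Delta1+E_\mu(\Delta(1-f))^-+2E_\mu(\Delta f)^-,
\]
which tends to 0 by the previous display and Lemma \ref{4.lower}. The general case
follows by linearity.
\qed

\section{\large\bf Reconstruction from the support}

We will show that a random variable can be observed by exhibiting it as a weak limit of
observable events.

\begin{lemma}\label{5.weak}
Let $\cS$ be a complete $\sigma$-field, let $A_n\in\cS$, and let $W$ be a bounded random
variable. Then $W$ is $\cS$-measurable under either of these conditions:
\begin{itemize}
\item[{\em(i)}] $A_n\in\FF_{T+1/n}$ and $P[A_n|\FF_T]\to W$ a.s., for a finite stopping
time $T$,
\item[{\em(ii)}] $A_n$ and $W$ are $\FF_{t-}$-measurable, and
$P[A_n|\FF_s]\to E[W|\FF_s]$ a.s.\ for every $s<t$.
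\end{itemize}
\end{lemma}

{\em Proof:} The subspace $L^2(\cS)$ is weakly closed, so it suffices to show that
$E[H;A_n]\to E(HW)$ for all $H\in L^2$. In case (i), we have
$E[H|\FF_{T+1/n}]\to E[H|\FF_T]$ in $L^2$ by right continuity of the filtration, and so
$E[H;A_n]=E(H\,P[A_n|\FF_T])+o(1)\to E(HW)$. In case (ii), we may take $H$ to be
$\FF_{t-}$-measurable, and then by approximation $\FF_s$-measurable for some $s<t$. The
convergence then holds by hypothesis.
\qed

The next fact goes back to Riesz \cite{R38}. We include the classical proof by inversion
(cf.\ Section 4 of \cite{GSU20}).

\begin{lemma}\label{5.riesz}
Let $\alpha<2$, and let $D$ be an open ball. Then a finite measure $\nu$ with $\nu D=0$
is determined by the restriction of $\nu*j$ to $D$.
\end{lemma}

{\em Proof:} Center $D$ at 0, and let $\sigma$ be the difference of two such measures
with the same potential on $D$. Put $p=d+\alpha$. For multi-indices $\gamma$ and integers
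$k\geq|\gamma|$, define
\[
H_{\gamma,k}(x)=\int(y-x)^\gamma\,|y-x|^{-p-2k}\,\sigma(dy),\quad x\in D.
\]
Then $H_{0,0}=0$, and
\begin{gather*}
\Delta H_{0,k}=(p+2k)(\alpha+2k+2)H_{0,k+1},\\
\partial_iH_{\gamma,k}=(p+2k)H_{\gamma+e_i,k+1}-\gamma_iH_{\gamma-e_i,k}.
\end{gather*}
By induction all $H_{\gamma,k}$ vanish. The numbers $H_{\gamma,|\gamma|}(0)$ are the
moments of the image of $|y|^{-p}\sigma(dy)$ under $y\mapsto y/|y|^2$. This image has
bounded support, and so $\sigma=0$.
\qed

\begin{theorem}\label{5.window}
Let $\xi$ be an $(\alpha,1)$-process in $\RR^d$ with $\alpha<2$. Fix an open interval
$I\subset(0,\infty)$ and an open set $O\neq\emptyset$, assumed to be unbounded if
$d=1<\alpha$. Let $\cG$ be the class of rational balls in $O$, and let $\cS$ be the
$P_\mu$-completion of the $\sigma$-field generated by the events
\[
\{S_s\cap G=\emptyset\mbox{ for some }s\in J\},
\]
where $G\in\cG$ and $J\subset I$ is a compact interval with rational endpoints. Then
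$\xi_t$ is $\cS$-measurable for every $t\in I$. When $d=1$, this remains true with
$\cG=\{(b,\infty):b\in\mathbb{Q}\}$.
\end{theorem}

{\em Proof:} We may take $I=(t_1,t_2)$ to be bounded. The set $Z_G=\{s:\xi_sG=0\}$ is the
zero set of the continuous process $\xi_sf$, for any bounded continuous $f\geq0$ with
$\{f>0\}=G$. So the listed events are Borel. By compactness, the indicator of
$\{Z_G\cap[u,v]\neq\emptyset\}$ is jointly measurable in $(u,v)\in I^2$ and $\omega$,
with respect to $\cS$.

Fix $r\in I$ and $D\in\cG$, and define the $\cS$-measurable stopping time
\[
T=T_D=\inf\{s\geq r:\xi_sD=0\}\wedge t_2.
\]
On $\{T<t_2\}$ we have $\xi_TD=0$. For $G\in\cG$ with $\bar G\subset D$, the events
\[
A_n=\big\{T+n^{-1}<t_2,\ \ Z_G\cap[T+(2n)^{-1},T+n^{-1}]\neq\emptyset\big\}
\]
belong to $\cS\cap\FF_{T+1/n}$. By the strong Markov property and Theorem
\ref{3.arcsine},
\[
P_\mu[A_n|\FF_T]\to1\{T<t_2\}\,q(\xi_T\kappa_G)\quad\mbox{a.s.}
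\]
Since $q$ is strictly decreasing on $[0,1]$, Lemma \ref{5.weak}(i) shows that
$\xi_T\kappa_G\wedge1$ is $\cS$-measurable on $\{T<t_2\}$.

We claim that the Borel map $\nu\mapsto(\nu\kappa_G\wedge1:G\in\cG,\ \bar G\subset D)$ is
injective on $\{\nu:\nu D=0\}$. Indeed, $\nu\kappa_G$ is the integral of the continuous
function $\nu*j$ over $G$, and it is less than 1 for all small balls near the center of
$D$, or for all distant half-lines. Two measures with the same image thus have the same
potential on some ball in $D$, and they agree by Lemma \ref{5.riesz}. By the
Lusin--Souslin theorem the inverse map is Borel. Hence $\xi_T1\{T<t_2\}$ is
$\cS$-measurable.

Now choose $D_n\in\cG$ such that
\[
\Pi_\mu\{X_s\in\bar D_n\mbox{ for some }s\in[r,r+1]\}\to0.
\]
If $d\geq\alpha$, let the $D_n$ shrink to a point, and use the quasi-left continuity of
$X$ and the polarity of points. In the other cases, let them recede to infinity. By Lemma
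\ref{3.hit}, we get $P_\mu\{T_{D_n}>r+h\}\to0$ for every $h\in(0,1]$. So $T_{D_n}\to r$
in probability, and $\xi_r$ is $\cS$-measurable by the continuity of $\xi$.
\qed

\begin{corollary}\label{5.hull}
For $\alpha<2$ and any $d$, an $(\alpha,1)$-process is a.s.\ a function of the path of
closed convex hulls of its supports.
\end{corollary}

{\em Proof:} For a unit vector $e$, the image of $\xi$ under $x\mapsto x\cdot e$ is an
$(\alpha,1)$-process on the line. The convex hull of $S_s$ tells whether this image
charges $(b,\infty)$ at time $s$. Apply the last assertion of Theorem \ref{5.window} to a
countable dense set of directions, and note that these projections determine the Fourier
transform of $\xi_t$.
\qed

We turn to $\alpha=2$, with $\beta\in(0,1]$ arbitrary. For large enough $C$, the function
$w(y)=C\rho^{2/\beta}(\rho^2-|y-x|^2)^{-2/\beta}$ satisfies $Lw\leq w^{1+\beta}$ in
$B_x^\rho$ and blows up at the boundary. The maximum principle then gives the familiar
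bound (cf.\ \cite{I88})
\begin{equation}\label{exit}
N_y\{S_t\not\subset\bar B_x^\rho\mbox{ for some }t>0\}\leq w(y),\quad y\in B_x^\rho.
\end{equation}
For open $G$, put $u_t^G(x)=N_x\{\xi_tG>0\}$. This solves the evolution equation for
$t>0$, is bounded by $(\beta t)^{-1/\beta}$, and is increasing and subadditive in $G$.
Let $\rho={\rm dist}(x,G)>0$. In $B_x^{\rho/2}$, the functions $U_t(\lambda1_G)$ are
subsolutions of the heat equation with initial value 0, and they are
$\lesssim\rho^{-2/\beta}$ by (\ref{exit}). Letting $\lambda\to\infty$, we obtain
\begin{equation}\label{tail}
u_t^G(x)\lesssim\rho^{-2/\beta}\,\Pi_0\big\{{\sup}_{s\leq t}|X_s|\geq\rho/2\big\}.
\end{equation}

To detect mass, we test the support against a fine array of tiny balls. The idea is
borrowed from the crushed ice problem of linear potential theory \cite{RT75}.

\begin{theorem}\label{5.brownian}
Let $\xi$ be a $(2,\beta)$-process in $\RR^d$ with $d\geq2/\beta$. Then for any $\mu$ and
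$t>0$, $\xi_t$ is measurable with respect to the $P_\mu$-completion $\cS$ of the
$\sigma$-field generated by the events $\{S_t\cap G=\emptyset\}$, where $G$ is a rational
ball.
\end{theorem}

{\em Proof:} First we show that
\begin{equation}\label{small}
\lambda^du_1^{B_0^r}\to0\quad\mbox{as }r\to0.
\end{equation}
Write $v=u^{B_0^1}$ and $m(s)=\lambda^dv_s$. Then $m$ is finite by (\ref{tail}), and
$m(s)=m(1)-\int_1^s\lambda^dv_z^{1+\beta}dz$. By scaling, the quantity in (\ref{small})
equals $r^{d-2/\beta}m(r^{-2})$, which settles the case $d>2/\beta$. For $d=2/\beta$ we
use the usual argument for decay of mass (cf.\ \cite{GV84}). Suppose that
$m(\infty)=2b>0$. Since $v_s\leq p_{s-1}*v_1$, there is an $R$ such that $v_s$ has mass
at least $b$ in $B_0^{R\sqrt s}$ for all $s>1$. By Jensen's inequality,
$\lambda^dv_s^{1+\beta}\geq b's^{-d\beta/2}=b'/s$ for some $b'>0$. This contradicts
$m\geq0$.

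Let $G_{n,r}=n^{-1}\mathbb{Z}^d+B_0^r$, and let $b_n(r)$ be the average of the periodic
function $u_1^{G_{n,r}}$ over the unit cube. By subadditivity and (\ref{small}), we have
$b_n(r)\to0$ as $r\to0$, whereas $b_n(r)=\beta^{-1/\beta}$ for large $r$. Covering
$B_0^{2r}$ by translates of $B_0^r$ gives $b_n(2r)\leq C_d\,b_n(r)$. So we may choose
$r_n$ with
\[
(2C_d)^{-1}\beta^{-1/\beta}\leq b_n(r_n)\leq\half\beta^{-1/\beta}.
\]
Put $G_n=G_{n,r_n}$. The functions $u^G$ are uniformly bounded solutions on
$[\delta,\infty)\times\RR^d$ for every $\delta>0$, and hence equicontinuous there. Along
a subsequence, $u^{G_n}$ thus converges locally uniformly to a solution $u$. By
periodicity $u$ is constant in space, and $0<u_1<\beta^{-1/\beta}$. Therefore
$u_s=(a^{-\beta}+\beta s)^{-1/\beta}$ for some $a\in(0,\infty)$.

Fix a ball $B$. Along a further subsequence, $u^{G_n\cap B}$ converges to a solution
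$\tilde u$. For every closed ball $F\subset B$, subadditivity gives
\[
u-u^{F^c}\leq\tilde u\leq u\wedge u^B.
\]
By (\ref{tail}), it follows that $\tilde u_s\to a1_B$ boundedly off $\partial B$ as
$s\to0$. Since $\tilde u_{s+z}=U_z\tilde u_s$ and $|U_zf-U_zg|\leq p_z*|f-g|$, we get
$\tilde u_z=U_z(a1_B)$. Hence, for every $s<t$,
\[
P_\mu[\xi_t(G_n\cap B)=0\,|\,\FF_s]=\exp\big(-\xi_su_{t-s}^{G_n\cap B}\big)
\to E_\mu[e^{-a\xi_tB}\,|\,\FF_s]
\]
along the subsequence. The events on the left lie in $\cS$, and $\xi_t=\xi_{t-}$ a.s. By
Lemma \ref{5.weak}(ii), $\xi_tB$ is $\cS$-measurable. This suffices, since a finite
measure is determined by its values on rational balls.
\qed

\section{\large\bf Hidden mass and the classification}

In the remaining cases, we show that the support covers an open set throughout a time
interval, so that mass can be altered there without leaving a trace. We begin with
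$\alpha<2$ and $\beta<1$, where there are no exceptional times at all. Analogous facts
are known for stable branching with immigration \cite{FU14} and for Beta-Fleming--Viot
processes \cite{BDMZ}.

\begin{lemma}\label{6.full}
Let $\alpha<2$ and $\beta<1$. Then a.s.\ $S_t=\RR^d$ for all $t\in(0,\zeta)$.
\end{lemma}

{\em Proof:} Fix a nonzero $f\in C_c^\infty$ with $0\leq f\leq1$, and put $Y_t=\xi_tf$.
It is enough to show that a.s.\ $Y>0$ on $(0,\zeta)$. The bounded continuous function
$Lf$ is strictly positive on $\{f=0\}$, and so $g=Lf+Cf>0$ everywhere for large $C$.

The jumps $r\delta_x$ of $\xi$ have compensator $c_\beta r^{-2-\beta}dr\,\xi_s(dx)\,ds$
(Theorem 6.1.3 of \cite{D93}). By It\^o's formula, for $b\in(0,1)$ the process
$\log(b+Y_t)-\int_0^tA_s\,ds$ is a martingale, where
\[
A_s=\frac{\xi_sLf}{b+Y_s}-\frac{c'\,\xi_sf^{1+\beta}}{(b+Y_s)^{1+\beta}}
\geq\frac{\xi_sg}{b+Y_s}-C-\frac{c'}{(b+Y_s)^\beta}
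\]
and $c'=c_\beta\int_0^\infty(z-\log(1+z))z^{-2-\beta}dz<\infty$. For $a>0$, let
$\sigma=\inf\{s:\xi_sg<a\}\wedge a^{-1}$. Since $\beta<1$, there is a constant $C_a$,
independent of $b$, such that
\[
A_s\geq\frac{a}{2(b+Y_s)}-C_a,\quad s<\sigma.
\]
Note also that $\log(b+Y)\leq\|\xi\|$, where $\|\xi\|$ is a martingale. Optional sampling
at $\sigma$ now gives
\[
\frac a{2b}\,E_\mu\int_0^\sigma1\{Y_s=0\}\,ds\leq\|\mu\|+|\log b|+C_a/a.
\]
Letting $b\to0$, we see that $Y>0$ a.e.\ on $(0,\sigma)$. By right continuity, the
rationals $r$ with $Y_r>0$ are then dense in $(0,\sigma)$.

Next fix $r,\delta>0$, and put $F=\{r<\sigma,\,Y_r>\delta\}$ and
$\rho=\inf\{s\geq r:Y_s=0\}\wedge\sigma$. Optional sampling between $r$ and $\rho$ on $F$
gives
\[
|\log b|\,P_\mu(F\cap\{Y_\rho=0\})\leq\|\mu\|+|\log\delta|+C_a/a,
\]
and so this probability is 0. Thus a.s.\ $Y>0$ on all of $(0,\sigma)$. Finally,
$\xi_s$ and $\xi_{s-}$ are nonzero for $s<\zeta$, since $\|\xi\|$ is a nonnegative
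martingale. Hence $\xi_sg$ is bounded away from 0 on compact subsets of $[0,\zeta)$, and
$\sigma\uparrow\zeta$ as $a\to0$.
\qed

For $\alpha=2$ and $d<2/\beta$ we need a lower bound on the density which is locally
uniform in space and time. We obtain it by a one-sided chaining argument.

\begin{lemma}\label{6.interior}
Let $\alpha=2$ and $d<2/\beta$.
\begin{itemize}
\item[{\em(i)}] A.s.\ on $\{\xi_1\neq0\}$, we have $\xi_1\geq c\lambda^d$ on some ball,
for some $c>0$.
\item[{\em(ii)}] If $\mu=c1_B\cdot\lambda^d$ for an open ball $B$ and some $c>0$, and
$F\subset B$ is compact, then a.s.\ $F\subset S_t$ for all small enough $t$.
\end{itemize}
\end{lemma}

{\em Proof:} For $t>0$, put $t_n=(\lceil2^nt\rceil-2)^+2^{-n}$, so that $t_n<t$ and
$t_n\uparrow t$. Define
\[
Z_n(t,x)=(\xi_{t_n}*p_{t-t_n})(x).
\]
If $t\leq2^{-n}$, then $Z_{n+1}=Z_n=\mu*p_t$. Otherwise
$2^{-n-1}<t-t_{n+1}\leq t-t_n\leq2^{1-n}$.

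Let $\gamma=1/\beta-d/2>0$ and $\lambda=2^{n\gamma/2}$. The Feynman--Kac formula gives
$U_sf\geq\exp(-s\|f\|_\infty^\beta)\,p_s*f$. Applying this with $s=t_{n+1}-t_n$ and
$f=\lambda p_{t-t_{n+1}}(\cdot-x)$, we get for $t>2^{-n}$
\[
E_\mu[e^{-\lambda Z_{n+1}(t,x)}\,|\,\FF_{t_n}]\leq\exp\big(-\lambda e^{-e_n}Z_n(t,x)\big),
\qquad e_n=C2^{-n\beta\gamma/2}.
\]
Since $e^{-e_n}z\geq(z\wedge1)-e_n$, Markov's inequality yields
\[
P_\mu\big\{Z_{n+1}(t,x)<(Z_n(t,x)\wedge1)-e_n-\lambda^{-1/2}\big\}\leq\exp(-2^{n\gamma/4}).
\]
This bound is summable over all $n$ and all points of the grid of mesh $2^{-n(d+2)}$ in
$(0,n]\times[-n,n]^d$. On each time interval $(k2^{-n-1},(k+1)2^{-n-1}]$ with $k\geq2$,
the times $t_n$ and $t_{n+1}$ are constant, and $Z_n$ and $Z_{n+1}$ are Lipschitz in
$(t,x)$ with constant $\lesssim2^{n(d/2+1)}\sup_s\|\xi_s\|$. By the Borel--Cantelli
lemma, there is thus a $\delta>0$ such that a.s., for all large $n$,
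\[
Z_{n+1}\wedge1\geq(Z_n\wedge1)-2^{-\delta n}\quad\mbox{on }(0,n]\times[-n,n]^d.
\]
The measures $Z_n(t,\cdot)\cdot\lambda^d$ converge weakly to $\xi_{t-}\leq\xi_t$. Writing
$b_n=\sum_{k\geq n}2^{-\delta k}$, we conclude that a.s., for all large $n$ and all
$t\in(0,n]$,
\begin{equation}\label{chain}
\xi_t\geq\big((Z_n(t,\cdot)\wedge1)-b_n\big)\cdot\lambda^d\quad\mbox{on }(-n,n)^d.
\end{equation}

If $\xi_{1-}=\xi_1\neq0$, then the weak convergence shows that the maximum of
$Z_n(1,\cdot)$ over some fixed cube is bounded away from 0. Since $b_n\to0$ and
$Z_n(1,\cdot)$ is continuous, (i) follows from (\ref{chain}). In (ii), for large $n$ and
$t\leq2^{-n}$ we have $Z_n(t,\cdot)=\mu*p_t\geq c/2$ on a neighborhood of $F$, and
(\ref{chain}) applies again.
\qed

We can now decide, for every choice of the parameters, whether the support determines
the process.

\begin{theorem}\label{6.main}
Let $\xi$ be an $(\alpha,\beta)$-process in $\RR^d$ with finite initial measure
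$\mu\neq0$. Then $\xi$ is determined by its support iff one of these conditions holds:
\begin{itemize}
\item[{\em(i)}] $\alpha=2$ and $d\geq2/\beta$,
\item[{\em(ii)}] $\alpha<2$ and $\beta=1$.
\end{itemize}
In all other cases, there are two versions of $\xi$ on a common probability space which,
with positive probability, are different but have the same support at all times.
\end{theorem}

{\em Proof:} Under (i) use Theorem \ref{5.brownian}, and under (ii) use Theorem
\ref{5.window} with $O=\RR^d$. In either case, the $\xi_t$ with rational $t>0$ agree
outside a single Borel null set with Borel functions of countably many Borel events, each
depending only on the path of supports. The required injectivity follows by right
continuity. It remains to construct the stated couplings, as they exclude injectivity on
any set of probability 1.

Let $\alpha<2$ and $\beta<1$. Take independent processes $\xi^0,\xi^1,\xi^2$ starting
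from $\mu/2$, so that $\xi^0+\xi^1$ and $\xi^0+\xi^2$ both have law $P_\mu$. With
probability $1/3$, the process $\xi^0$ dies last, and then the two sums have the same
supports by Lemma \ref{6.full}. The sums are a.s.\ different, since $\xi^1$ and $\xi^2$
die at different times.

Now let $\alpha=2$ and $d<2/\beta$. By Lemma \ref{6.interior}(i), there are a non-random
ball $B=B_x^{3\rho}$ and a constant $c>0$ such that the event
$A=\{\xi_1\geq2c1_B\cdot\lambda^d\}$ has positive probability. Let $\xi^0$ start from
$c1_B\cdot\lambda^d$. By Lemma \ref{6.interior}(ii), we may fix $h>0$ such that, with
positive probability, $\bar B_x^{2\rho}\subset\supp\xi^0_s$ for all $s\leq h$. Let
$\xi^1$ and $\xi^2$ start from $b1_{B_x^\rho}\cdot\lambda^d$ with $0<b\leq c$. By
(\ref{exit}) and the formula for the extinction time, we may choose $b$ so small that
each of them, with positive probability, dies before time $h$ without ever leaving
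$\bar B_x^{2\rho}$.

Take $\xi,\xi^0,\xi^1,\xi^2$ to be independent. On $A$, let $\xi'$ be a conditionally
independent process starting from $\xi_1-\xi^0_0-\xi^1_0$, and replace the path of $\xi$
after time 1 by $\xi'+\xi^0+\xi^i$, for $i=1,2$. Off $A$, leave $\xi$ unchanged. By the
Markov and branching properties, both resulting processes have law $P_\mu$. With positive
probability $A$ and the three events above all occur. The two processes then have the
same support at all times, and they differ because $\xi^1\neq\xi^2$ a.s.
\qed

{\small
\begin{thebibliography}{99}

\bibitem{BDMZ} J. Berestycki, L. D\"oring, L. Mytnik, L. Zambotti (2013). On exceptional
times for generalized Fleming--Viot processes with mutations. arXiv:1304.1342.

\bibitem{B96} J. Bertoin (1996). {\em L\'evy Processes.} Cambridge University Press.

\bibitem{BGR61} R.M. Blumenthal, R.K. Getoor, D.B. Ray (1961). On the distribution of
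first hits for the symmetric stable processes. {\em Trans. Amer. Math. Soc.} {\bf 99},
540--554.

\bibitem{D93} D.A. Dawson (1993). Measure-valued Markov processes. {\em Lecture Notes in
Math.} {\bf 1541}, 1--260. Springer.

\bibitem{DP91} D.A. Dawson, E.A. Perkins (1991). Historical processes. {\em Mem. Amer.
Math. Soc.} {\bf 93}, no.~454.

\bibitem{EK86} S.N. Ethier, T.G. Kurtz (1986). {\em Markov Processes: Characterization
and Convergence.} Wiley.

\bibitem{EP91} S.N. Evans, E.A. Perkins (1991). Absolute continuity results for
superprocesses with some applications. {\em Trans. Amer. Math. Soc.} {\bf 325}, 661--681.

\bibitem{FU14} C. Foucart, G. Uribe Bravo (2014). Local extinction in continuous-state
branching processes with immigration. {\em Bernoulli} {\bf 20}, 1819--1844.

\bibitem{GSU20} T. Ghosh, M. Salo, G. Uhlmann (2020). The Calder\'on problem for the
fractional Schr\"odinger equation. {\em Anal. PDE} {\bf 13}, 455--475.

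\bibitem{GV84} A. Gmira, L. V\'eron (1984). Large time behaviour of the solutions of a
semilinear parabolic equation in $\RR^N$. {\em J. Differential Equations} {\bf 53},
258--276.

\bibitem{H12} X. He (2012). Lebesgue approximation of $(2,\beta)$-superprocesses.
arXiv:1201.6437.

\bibitem{HM25} J. Hong, L. Mytnik (2022). Exceptional times for the instantaneous
propagation of superprocess. arXiv:2207.11705.

\bibitem{HM26} J. Hong, L. Mytnik (2026). Exceptional times of compact support for
$\alpha$-stable superprocesses. arXiv:2610.34757.

\bibitem{I88} I. Iscoe (1988). On the supports of measure-valued critical branching
Brownian motion. {\em Ann. Probab.} {\bf 16}, 200--221.

\bibitem{K08} O. Kallenberg (2008). Some local approximations of Dawson--Watanabe
superprocesses. {\em Ann. Probab.} {\bf 36}, 2176--2214.

\bibitem{LP95} J.-F. Le Gall, E.A. Perkins (1995). The Hausdorff measure of the support
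of two-dimensional super-Brownian motion. {\em Ann. Probab.} {\bf 23}, 1719--1747.

\bibitem{LZ08} Z. Li, X. Zhou (2008). Distribution and propagation properties of
superprocesses with general branching mechanisms. {\em Commun. Stoch. Anal.} {\bf 2},
469--477.

\bibitem{MO69} S.A. Molchanov, E. Ostrovskii (1969). Symmetric stable processes as traces
of degenerate diffusion processes. {\em Theory Probab. Appl.} {\bf 14}, 128--131.

\bibitem{P90} E.A. Perkins (1990). Polar sets and multiple points for super-Brownian
motion. {\em Ann. Probab.} {\bf 18}, 453--491.

\bibitem{P02} E.A. Perkins (2002). Dawson--Watanabe superprocesses and measure-valued
diffusions. {\em Lecture Notes in Math.} {\bf 1781}, 125--324. Springer.

\bibitem{RT75} J. Rauch, M. Taylor (1975). Potential and scattering theory on wildly
perturbed domains. {\em J. Funct. Anal.} {\bf 18}, 27--59.

\bibitem{R38} M. Riesz (1938). Int\'egrales de Riemann--Liouville et potentiels. {\em
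Acta Sci. Math. (Szeged)} {\bf 9}, 1--42.

\bibitem{T92} R. Tribe (1992). The behavior of superprocesses near extinction. {\em Ann.
Probab.} {\bf 20}, 286--311.

\bibitem{T94} R. Tribe (1994). A representation for super Brownian motion. {\em
Stochastic Process. Appl.} {\bf 51}, 207--219.

\end{thebibliography}}

\end{document}
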